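\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A.\arabic{applemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}

\title[No small factors]{No small factors: the height of the smallest irreducible factor of an integer polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11C08, 11R06, 11R09, 11H06, 68W30}
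\keywords{single-factor bound, height, Mahler measure, geometry of numbers}

\begin{document}

\begin{abstract}
By an inequality of Mignotte, a reducible integer polynomial of degree $n$ and height $\cH$ has a factor of height at most about $2^{n/2}\sqrt{\cH}$. Searches by Collins and Abbott found nothing of comparable size: in Abbott's best example, the irreducible factors are $18$ times as high as their product. We show that this ratio can be exponentially large in $n$. More precisely, once $\cH$ exceeds a fixed power of $n$, the best possible bound for the smallest irreducible factor is $\sqrt{\cH}\,e^{E}$, where $E$ equals $\sqrt{nh}$ up to constants and powers of $\log(3n/h)$, and $h=\min\{\log \cH,n\}$. We prove the corresponding estimate for any number of factors. We also construct polynomials with coefficients $0,\pm1$ whose irreducible factors all have superpolynomial height.
\end{abstract}

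\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A well-known inequality of Mignotte \cite{Mig74} limits how much larger than an integer polynomial its factors can be. Write $H(f)$ for the height of $f$, the largest absolute value of a coefficient. If $f=g_1g_2$ has degree $n$, the inequality gives
\[
H(g_1)H(g_2)\le 2^n\sqrt{n+1}\,H(f).
\]
To split $f$, a factoring algorithm only has to recover one factor, so the \emph{smallest} factor determines how much $p$-adic precision is needed. An estimate for its height is called a \emph{single-factor bound}. Beauzamy, Trevisan and Wang \cite{BTW} proved that, for $n>2$,
\begin{equation}\label{btw}
\min_i H(g_i)\le 1.1\cdot 2^{n/2}n^{-3/8}\,[f]_2^{1/2},
\end{equation}
where $[f]_2\le\sqrt{n+1}\,H(f)$ is Bombieri's norm. For the supremum norm $\|\cdot\|$ on the unit circle, Boyd \cite{Boyd} proved
\begin{equation}\label{boyd}
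\|g_1\|\,\|g_2\|\le \delta^n\|f\|,\qquad \delta=1.7916\ldots,
\end{equation}
and showed that $\delta$ can't be lowered.

These are statements about complex polynomials. One would like to know the truth for the factors that an algorithm is looking for, which are irreducible in $\ZZ[x]$; the lack of bounds adapted to them is pointed out by Abbott \cite[\S3]{Abbott}. Irreducibility does make a difference. Mignotte \cite{Mig88} showed that an irreducible $g$ of degree $d$ and Mahler measure $M(g)$ satisfies
\begin{equation}\label{mig}
\log H(g)\ll \sqrt d\,\log\bigl(2dM(g)\bigr),
\end{equation}
so polynomials of moderate height have no exponentially large irreducible factors.

In the other direction, the evidence has been computational. Following Abbott, call
\[
\frac{\min\{H(g_1),\dots,H(g_s)\}}{H(f)}
\]
the \emph{ratio} of a factorization $f=g_1\cdots g_s$ into irreducibles. Collins \cite{Collins} collected factorizations with unexpectedly large factors, and Abbott greatly extended the collection. The largest ratio reported in \cite{Abbott} is $18$, for a polynomial of degree $80$ and height $2$ whose two irreducible factors have height $36$. We know of no earlier proof that the ratio is unbounded.

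This paper has two aims. The first is to find the best possible single-factor bound for irreducible factors, up to logarithmic factors in the exponent. This shows in particular that the largest ratio grows exponentially with the degree. The second is to show that the ratio is still superpolynomial when $f$ has height one.

\subsection{Results}
Throughout, \emph{irreducible} means nonconstant and irreducible in $\ZZ[x]$. For $n\ge s\ge2$ and $\cH\ge1$, let
\[
B_s(n,\cH)=\max_f\ \min_{1\le i\le s}H(g_i),
\]
where $f=g_1\cdots g_s$ runs over the products of $s$ irreducible polynomials with $\deg f\le n$ and $H(f)\le\cH$. All implied constants in the paper are absolute.

\begin{theorem}\label{main}
There are absolute constants $c,C_0>0$ with the following property. Put
\[
h=\min\{\log\cH,\,n\},\qquad L=\log(3n/h),
\]
and suppose that $h\ge C_0\,s\log n$. Then
\[
\cH^{1/s}\exp\left(\frac{c\sqrt{nh}}{s\,L^{5/2}}\right)\ \le\ B_s(n,\cH)\ \le\ \cH^{1/s}\exp\left(\frac{4\sqrt{nhL}}{s}\right).
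\]
The lower bound holds even if the factors are required to be monic and distinct.
\end{theorem}

Our proof of the upper bound only uses that $g_1\cdots g_s$ divides $f$, so the case $s=2$ applies to every polynomial that is reducible over $\QQ$.

Now let $R_s(n)$ be the supremum of the ratios of all factorizations into $s$ irreducibles with $\deg f\le n$, the height being unrestricted.

\begin{corollary}\label{two}
For all sufficiently large $n$ we have $\log R_2(n)\asymp n$.
\end{corollary}

So irreducibility can't remove the exponential dependence on $n$ in \eqref{btw}, even if we're willing to replace the square root of the height by the height itself. With more factors the growth is still exponential, at a rate that decays like $s^{-2+o(1)}$.

\begin{corollary}\label{many}
For each $s\ge2$, and all $n$ sufficiently large in terms of $s$, we have
\[
\frac{n}{s^2(\log 2s)^5}\ \ll\ \log R_s(n)\ \ll\ \frac{n\log 2s}{s^2}.
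\]
\end{corollary}

Theorem \ref{main} needs $\cH$ to be at least a power of $n$. At the opposite extreme we have the following.

\begin{theorem}\label{heightone}
As $n\to\infty$,
\[
B_2(n,1)\ge\exp\left(n^{(\log 2-o(1))/\log\log n}\right).
\]
\end{theorem}

\begin{remark}
The exponents in Theorem \ref{main} agree up to a constant when $\log\cH\gg n$. In general they differ by a factor $O(L^3)$, which we haven't been able to remove. Part of the loss comes from Dobrowolski's theorem: Lehmer's conjecture would replace $L^{5/2}$ by $L$. For $\cH=1$ the gap is much wider, since our upper bound there is only $\exp(O(\sqrt n\log n))$.
\end{remark}

\subsection{Methods}
Let $u$ be a real function on the unit circle with a high peak and a deep valley. Suppose we can find irreducible $g_1,g_2$ with $|g_1|\asymp Te^{u}$ and $|g_2|\asymp Te^{-u}$ there. Then $|g_1g_2|\asymp T^2$, while each factor is somewhere far larger than $T$. So we look for lattice points in the convex body of real polynomials $F$ of bounded degree with $|F|\le Te^u$.

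Large volume isn't enough, because all the lattice points of the body may have a common factor. For instance, if $Te^{u(1)}<1$ they are all divisible by $x-1$. Every integer polynomial $Q$ gives a possible obstruction of this kind, since the resultant of $F$ and $Q$ is an integer. Smith \cite{Smith}, in his work on the distribution of conjugates of algebraic integers, showed by the geometry of numbers that these conditions, which go back to Smyth, are the only obstructions. We borrow this principle, as well as the use of Eisenstein's criterion in the last step. His weights come from a fixed measure, and subexponential losses do no harm. Our weights vary with the degree and are often of subexponential size themselves, so we prove a version that loses only a polynomial factor.

To state it, put $m(Q)=\log M(Q)$. For $\beta\in\CC$, let $\tilde\beta=\beta$ if $|\beta|\le1$, and $\tilde\beta=1/\bar\beta$ otherwise. Let $D\ge1$ be an integer and $\tau\ge1$ a real number. We say that a nonzero real polynomial $U(z)=\sum_{k\ge1}c_kz^k$ is \emph{$(D,\tau)$-admissible} if
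\begin{enumerate}
\item[(a)] $\lceil 8\|U\|\rceil\deg U\le D$;
\item[(b)] $\cE(U):=\sum_k kc_k^2\le D\tau$; and
\item[(c)] $\bigl|\sum_{Q(\beta)=0}U(\tilde\beta)\bigr|\le\tau\deg Q+D\,m(Q)$ for every irreducible $Q$.
\end{enumerate}
If $U$ is admissible, so is $\lambda U$ for real $\lambda$ with $0<|\lambda|\le1$.

\begin{theorem}\label{prescribed}
Let $U$ be $(D,\tau)$-admissible, let $E\in\ZZ[x]$ be monic of degree $d>3D$, and let $T\ge400d^2e^\tau$. Then there is a monic $g\in\ZZ[x]$ of degree $d$ with $g\equiv E\pmod 4$ and
\[
\tfrac14\,Te^{\re U(z)}\le|g(z)|\le 3\,Te^{\re U(z)}\qquad\text{for all }|z|=1.
\]
\end{theorem}

The proof works in the dual lattice. A very short dual vector has to be a linear recurrence sequence, and a Hankel determinant then shows that its characteristic polynomial violates (c).

It remains to find an admissible $U$ with a high peak. The dangerous $Q$ are the cyclotomic polynomials, for which $m(Q)=0$. We build $U$ from the binomials $z-z^p$ with $p$ prime. Each of these sums to zero over the primitive roots of unity of any order prime to $p$, and yet those with $p\equiv3\pmod8$ all take the value $\sqrt2$ at $e^{i\pi/4}$. Selecting primes by a congruence so that their contributions line up at a root of unity is a device of Vaughan \cite{Vaughan}, and we use it again for Theorem \ref{heightone}.

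Here is the plan of the paper. Section \ref{powersec} bounds the power sums of the reflected roots of an irreducible polynomial. Section \ref{latticesec} collects the facts about lattices and determinants that we need, and Section \ref{prescribedsec} uses them to prove Theorem \ref{prescribed}. We construct the weight in Section \ref{weightsec}, and deduce Theorem \ref{main} and its corollaries in Section \ref{proofsec}. Section \ref{onesec} proves Theorem \ref{heightone}. Two elementary inequalities are left to an appendix.

\section{Power sums of reflected roots}\label{powersec}

Recall that a polynomial $F=a\prod_{i=1}^d(x-\alpha_i)$ has Mahler measure $M(F)=|a|\prod_i\max\{1,|\alpha_i|\}$. This is multiplicative, and is at least $1$ for nonzero integer polynomials. With $\|F\|_2$ the Euclidean norm of the coefficients, we have the standard inequalities
\begin{equation}\label{norms}
\begin{gathered}
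H(F)\le\|F\|_2\le\|F\|\le\sqrt{d+1}\,\|F\|_2\le(d+1)H(F),\\
M(F)\le\|F\|\le2^dM(F).
\end{gathered}
\end{equation}
Put $\sigma_k(F)=\sum_i\tilde\alpha_i^{\,k}$. The next lemma is a form of the energy inequality behind quantitative equidistribution theorems such as \cite{FRL}. We include the short proof.

\begin{lemma}\label{energy}
If $g$ is irreducible of degree $d$, and $Y\ge1$, then
\[
\sum_{k\ge1}e^{-k/Y}\frac{|\sigma_k(g)|^2}{k}\le d\left(2m(g)+\log(Y+1)+\frac d{2Y}\right).
\]
\end{lemma}

\begin{proof}
Let $\rho=e^{-1/Y}$ and $w_{ij}=\tilde\alpha_i\overline{\tilde\alpha_j}$, where the $\alpha_i$ are the roots of $g$. Expanding the logarithm shows that the left side equals $-\sum_{i,j}\log|1-\rho w_{ij}|$. Since $1-\rho\ge1/(Y+1)$, the terms with $i=j$ contribute at most $d\log(Y+1)$. The discriminant of $g$ is a nonzero integer, so Lemma \ref{disc} gives
\[
1\le M(g)^{2d-2}\prod_{i\ne j}|1-w_{ij}|\le M(g)^{2d}\rho^{-d^2/2}\prod_{i\ne j}|1-\rho w_{ij}|.
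\]
Hence the remaining terms contribute at most $2d\,m(g)+d^2/(2Y)$.
\end{proof}

From this we get an estimate of the same kind as \eqref{mig}, with a free parameter.

\begin{lemma}\label{supbound}
If $g$ is irreducible of degree $d$, and $Y\ge1$, then
\[
\log\|g\|\le m(g)+\frac d{2Y}+\sqrt{d\log(Y+1)\left(2m(g)+\log(Y+1)+\frac d{2Y}\right)}.
\]
\end{lemma}

\begin{proof}
Keep the notation above. For $|z|=1$ we have $|g(z)|=M(g)\prod_i|1-\overline{\tilde\alpha_i}z|$. By Lemma \ref{disc},
\[
\log|g(z)|-m(g)-\frac d{2Y}\le\sum_i\log|1-\rho\overline{\tilde\alpha_i}z|\le\sum_{k\ge1}\rho^k\frac{|\sigma_k(g)|}{k}.
\]
Now apply Cauchy--Schwarz, using Lemma \ref{energy} and $\sum_k\rho^k/k\le\log(Y+1)$.
\end{proof}

\section{Lattices and determinants}\label{latticesec}

We'll use two results from the geometry of numbers. The first is Minkowski's theorem, and the second is Banaszczyk's transference theorem \cite[Theorem 2.2]{Ban}.

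\begin{theorem}[Minkowski, Banaszczyk]\label{gon}
Let $\Lambda$ be a full lattice in a Euclidean space $V$ of dimension $k$.
\begin{enumerate}
\item[(i)] If a basis of $\Lambda$ has Gram determinant $\Delta$, then $\Lambda$ contains a nonzero vector of length at most $\sqrt k\,\Delta^{1/(2k)}$.
\item[(ii)] If every nonzero linear form on $V$ that is integral on $\Lambda$ has norm at least $\eta$, then every point of $V$ lies within $k/(2\eta)$ of $\Lambda$.
\end{enumerate}
\end{theorem}

Our Gram determinants will be Toeplitz determinants. For a positive continuous function $w$ on the unit circle, let $\Delta_k(w)$ be the Gram determinant of $1,z,\dots,z^{k-1}$ in $L^2(w\,d\theta/2\pi)$.

\begin{theorem}[Szeg\H{o}]\label{szego}
If $U$ is a real polynomial with $U(0)=0$, then $\Delta_k(e^{-2\re U})\le e^{\cE(U)}$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Let $w=e^{-2\re U}$, so that $\log w$ has mean zero. The strong Szeg\H{o} limit theorem \cite[Chapter 6]{Simon} says that $\Delta_k(w)\to e^{\cE(U)}$ as $k\to\infty$. The quotient $\Delta_{k+1}(w)/\Delta_k(w)$ is the minimum of $\int|F|^2w\,d\theta/2\pi$ over monic $F$ of degree $k$. By Jensen's inequality this integral is at least $M(F)^2\ge1$, so the sequence is nondecreasing.
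\end{proof}

Lastly, we need an integral version of the classical relation, due to Sylvester and Kronecker, between Hankel determinants and linear recurrences. We identify polynomials of degree at most $k$ with binary forms of degree $k$, and write $\Res_{\ell,r}$ for the resultant of forms of degrees $\ell$ and $r$. If $Q$ has degree $q\le r$ and leading coefficient $b$, and $F_\ell$ is the coefficient of $x^\ell$ in $F$, then
\begin{equation}\label{res}
|\Res_{\ell,r}(F,Q)|=|F_\ell|^{r-q}\,|b|^\ell\prod_{Q(\beta)=0}|F(\beta)|,
\end{equation}
with roots counted according to multiplicity.

\begin{lemma}\label{hankel}
Let $a$ be a nonzero linear form on the complex polynomials of degree at most $N$, with $a(x^i)\in\ZZ$ for $0\le i\le N$. Let $r$ be the least integer for which some nonzero $Q\in\ZZ[x]$ of degree at most $r$ satisfies
\[
a(x^iQ)=0\qquad\text{for }0\le i\le N-r,
\]
and take $Q$ to have coprime coefficients. Suppose that $\ell:=N-2r+2\ge1$. Then there is a nonzero integer $\kappa$ such that
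\[
\det\bigl(a(x^{i+j}F)\bigr)_{0\le i,j<r}=\kappa\,\Res_{\ell,r}(F,Q)
\]
for all $F\in\CC[x]$ of degree at most $\ell$.
\end{lemma}

\begin{proof}
Since $a\ne0$, we have $r\ge1$. The left side is the determinant of the bilinear form $(v,w)\mapsto a(vwF)$ on the lattice of integral forms of degree $r-1$. A substitution in $\mathrm{SL}_2(\ZZ)$ preserves this lattice, as well as products, resultants and contents. After making one, we may assume that $\deg Q=r$.

Then $a$ descends to a linear form $\bar a$ on the algebra $\QQ[x]/(Q)$. The pairing $\bar a(vw)$ on this algebra is nondegenerate. Indeed, a nonzero element $v$ of its kernel, represented in degree less than $r$, would satisfy $a(x^iv)=0$ for $0\le i\le N-r+1$, contrary to the minimality of $r$. Multiplication by $F$ on $\CC[x]/(Q)$ has determinant $\prod_{Q(\beta)=0}F(\beta)$. So the identity holds with some nonzero $\kappa\in\QQ$.

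Regard both sides as polynomials in the coefficients of $F$. The determinant and the resultant have integer coefficients. For every prime $p$ the form $Q$ is nonzero modulo $p$, so some form of degree $\ell$ over $\overline{\FF}_p$ has no zero in common with it. Thus the resultant is nonzero modulo every prime, and it follows that $\kappa\in\ZZ$.
\end{proof}

\section{Polynomials of prescribed size: proof of Theorem \ref{prescribed}}\label{prescribedsec}

Fix a $(D,\tau)$-admissible $U$ and an integer $d>3D$. Put $u=\re U$ and
\[
G_\pm=\sum_{j=0}^{\lceil8\|U\|\rceil}\frac{(\pm U)^j}{j!}.
\]
These are real polynomials with $G_\pm(0)=1$, and they have degree at most $D$ by (a). Lemma \ref{exp} and the maximum principle give
\begin{equation}\label{G}
\tfrac12e^{\pm u(z)}\le|G_\pm(z)|\le2e^{\pm u(z)}\qquad\text{for }|z|\le1.
\end{equation}
Let $V$ be the space of real polynomials of degree less than $d$, with the Euclidean norm
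\[
|F|_U=\|FG_-\|_2,
\]
and let $\Lambda=V\cap\ZZ[x]$. Notice that $|xF|_U=|F|_U$. We start by finding one short vector.

\begin{lemma}\label{short}
There is a nonzero $F_0\in\ZZ[x]$ of degree at most $D$ with $|F_0|_U\le2\sqrt d\,e^{\tau/2}$.
\end{lemma}

\begin{proof}
By \eqref{G} we have $|G_-|^2\le4e^{-2u}$ on the circle. So Theorem \ref{szego} and (b) show that the Gram determinant of $1,x,\dots,x^D$ is at most $4^{D+1}e^{D\tau}$. Apply Theorem \ref{gon}(i) with $k=D+1\le d$.
\end{proof}

The main step is to show that the dual lattice has no very short vectors.

\begin{proposition}\label{dual}
Every nonzero linear form on $V$ that is integral on $\Lambda$ has norm at least $e^{-\tau}/(16\sqrt d)$.
\end{proposition}

\begin{proof}
Suppose $a$ is such a form, of norm $\eta<e^{-\tau}/(16\sqrt d)$. Its complex linear extension has the same norm. Let $N=d-1$. For $0\le i\le N-D$, the integer $a(x^iF_0)$ has absolute value at most $\eta|F_0|_U<1$, so it vanishes. In the notation of Lemma \ref{hankel} we therefore have $r\le D$, and $\ell=N-2r+2>D$. Let $Q$ be the polynomial from that lemma, and let $q\le r$ be its degree.

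For $|\omega|=1$, consider the test polynomial
\[
F_\omega(x)=G_+(x)+\omega\,x^\ell G_+(1/x).
\]
It has degree $\ell$ and leading coefficient $\omega$. By Jensen's formula, the mean of $\log|F_\omega(\beta)|$ over $\omega$ is the logarithm of the larger of the absolute values of the two summands at $x=\beta$. Use the first summand if $|\beta|\le1$, and the second if $|\beta|>1$. Since $G_+$ is real, \eqref{G} shows that the mean is at least
\[
\ell\log\max\{1,|\beta|\}+u(\tilde\beta)-\log2.
\]
Summing over the roots of $Q$ and using \eqref{res}, we find an $\omega$ for which
\[
\log|\Res_{\ell,r}(F_\omega,Q)|\ge\ell\,m(Q)+\sum_{Q(\beta)=0}u(\tilde\beta)-q\log2\ge-r(\tau+\log2).
\]
In the last step we applied (c) to each irreducible factor of $Q$, and used $\ell>D$.

On the other hand, \eqref{G} gives $|x^kF_\omega|_U\le\|F_\omega G_-\|\le8$. So each entry of the matrix $(a(x^{i+j}F_\omega))_{0\le i,j<r}$ has absolute value at most $8\eta$. By Hadamard's inequality and Lemma \ref{hankel},
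\[
(8\eta\sqrt r)^r\ge|\Res_{\ell,r}(F_\omega,Q)|\ge(e^{-\tau}/2)^r.
\]
Thus $\eta\ge e^{-\tau}/(16\sqrt r)$, which is a contradiction because $r<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribed}]
By Proposition \ref{dual} and Theorem \ref{gon}(ii), every point of $V$ lies within $8d^{3/2}e^\tau$ of $\Lambda$. The real polynomial
\[
\Theta(x)=TG_+(x)+x^dG_+(1/x)
\]
is monic of degree $d$, so $(\Theta-E)/4\in V$. Let $F\in\Lambda$ be a nearest lattice point to it, and put $g=E+4F$. Then $g$ is monic of degree $d$, and $|g-\Theta|_U\le32d^{3/2}e^\tau$.

Since $(g-\Theta)G_-$ has degree less than $2d$, \eqref{norms} gives $\|(g-\Theta)G_-\|\le46d^2e^\tau$. By \eqref{G}, on the unit circle we have
\[
|g-TG_+|\le|g-\Theta|+|G_+|\le(92d^2e^\tau+2)e^u\le\tfrac14Te^u.
\]
As $\frac12Te^u\le|TG_+|\le2Te^u$, the theorem follows.
\end{proof}

\section{An admissible weight with a high peak}\label{weightsec}

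From now on $\zeta=e^{i\pi/4}$. We need the following consequence of Dobrowolski's theorem \cite{Dob}: there is an absolute $c_0>0$ such that, if $Q$ is irreducible of degree $q$, and neither $Q$ nor $-Q$ is $x$ or a cyclotomic polynomial, then
\begin{equation}\label{dob}
m(Q)\ge c_0(\log3q)^{-3}.
\end{equation}

\begin{proposition}\label{weight}
There is an absolute constant $X_0\ge3$ such that, whenever $\tau\ge1$ and $X:=D/\tau\ge X_0$, some $(D,\tau)$-admissible $U$ satisfies
\[
U(\zeta)=-U(-\zeta)\gg\frac{\sqrt{D\tau}}{(\log X)^{5/2}}.
\]
\end{proposition}

For an integer $K\ge3$, let $\cP$ be the set of primes $p\le K$ with $p\equiv3\pmod8$, and let $P=\#\cP$. By the prime number theorem for progressions, $P\asymp K/\log K$. Our weight is
\begin{equation}\label{U}
U(z)=\frac\tau4\sum_{p\in\cP}(z-z^p).
\end{equation}
It is an odd polynomial of degree at most $K$. Since $\zeta-\zeta^3=\sqrt2$ and $P\le K$, we have
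\begin{equation}\label{Usize}
U(\zeta)=\frac{\sqrt2}{4}\tau P,\qquad\|U\|\le\frac{\tau P}2,\qquad\cE(U)\le\frac{\tau^2KP}{8}.
\end{equation}
Write $S(Q)=\sum_{Q(\beta)=0}U(\tilde\beta)$. We'll check (c) in two lemmas.

\begin{lemma}\label{cyc}
For every cyclotomic polynomial $\Phi_N$ we have $|S(\Phi_N)|\le\tau\deg\Phi_N$.
\end{lemma}

\begin{proof}
The power sums of $\Phi_N$ are the Ramanujan sums
\[
\sigma_k=\sum_{j\mid\gcd(k,N)}j\,\mu(N/j).
\]
Hence $\sigma_1-\sigma_p$ is $0$ if $p\nmid N$, and is $-p\,\mu(N/p)$ if $p\mid N$. A sum of integers that are each at least $2$ is at most their product. So, with $p$ running over the odd primes dividing $N$,
\[
|S(\Phi_N)|\le\frac\tau4\sum_pp\le\frac{3\tau}8\sum_p(p-1)\le\frac{3\tau}8\prod_p(p-1)\le\tau\varphi(N).\qedhere
\]
\end{proof}

\begin{lemma}\label{noncyc}
Let $C_1=5+12/c_0$. If $Q$ is as in \eqref{dob}, then
\[
|S(Q)|\le\tau q+C_1\tau KP(\log K)^4\,m(Q).
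\]
\end{lemma}

\begin{proof}
Put $m=m(Q)$. Lemma \ref{energy} with $Y=K^2$ gives, for $K\ge3$,
\[
\sum_{k\le K}\frac{|\sigma_k(Q)|^2}k\le qZ,\qquad\text{where } Z=3m+3\log K+\frac q{K^2}.
\]
We have $S(Q)=\sum_kc_k\sigma_k(Q)$, where the $c_k$ are the coefficients of $U$. By Cauchy--Schwarz and \eqref{Usize},
\[
|S(Q)|\le\sqrt{\cE(U)\,qZ}\le\frac{\tau q}2+\frac{\cE(U)Z}{2\tau}\le\frac9{16}\tau q+\frac3{16}\tau KP(m+\log K).
\]
If $q\ge K^3$, then $KP\log K\le q$, and the lemma follows. If $q<K^3$, then \eqref{dob} gives $m\ge c_0(4\log K)^{-3}$. Hence $\log K\le64c_0^{-1}(\log K)^4m$, and the lemma follows again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weight}]
Suppose that
\begin{equation}\label{Kcond}
C_1KP(\log K)^4\le X.
\end{equation}
Then $D\ge5\tau KP$, so \eqref{Usize} gives (a) and (b). Condition (c) is trivial for $Q=\pm x$, and in all other cases it follows from Lemmas \ref{cyc} and \ref{noncyc}. Thus \eqref{U} is admissible.

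The left side of \eqref{Kcond} is $O(K^2(\log K)^3)$. So we may take $K=\lfloor\epsilon X^{1/2}(\log X)^{-3/2}\rfloor$ with a small absolute $\epsilon>0$, and $K\ge3$ once $X_0$ is large. Then $P\gg X^{1/2}(\log X)^{-5/2}$, and \eqref{Usize} gives the required bound on $U(\zeta)$.
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollaries}\label{proofsec}

Below, $C_0$ is taken large in terms of the absolute constants that have already appeared. Note that $L>1$, and that $n/s\ge h/s\ge C_0\log n$.

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the upper bound. Let $g_1,\dots,g_s$ be irreducible, of degrees $d_1,\dots,d_s$, with product dividing a nonzero $f\in\ZZ[x]$ of degree at most $n$ and height at most $\cH$. Then
\[
\sum_id_i\le n,\qquad\sum_im(g_i)\le\log\cH+\log(n+1).
\]
It's enough to show that $\sum_i\log\|g_i\|\le\log\cH+4\sqrt{nhL}$. If $h=n$, this follows from $\|g_i\|\le2^{d_i}M(g_i)$. Otherwise $h=\log\cH$, so $\sum_im(g_i)\le2h$. We apply Lemma \ref{supbound} to each $g_i$ with $Y=n/h$, noting that $\log(Y+1)\le L$ and $sL\le h$. By Cauchy--Schwarz,
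\[
\sum_i\log\|g_i\|\le2h+\frac h2+\sqrt{nL\left(4h+h+\frac h2\right)}\le h+4\sqrt{nhL}.
\]

For the lower bound, set
\[
d=\left\lfloor\frac ns\right\rfloor,\qquad D=\left\lfloor\frac{d-1}3\right\rfloor,\qquad\tau=\frac h{4X_0s},\qquad T=\frac{\cH^{1/s}}3.
\]
Then $\tau\ge1$ and $n/(4s)\le D\le n/(3s)$, so $X_0n/h\le D/\tau\le2X_0n/h$. Proposition \ref{weight} supplies an admissible $U$ with
\begin{equation}\label{A}
A:=U(\zeta)=-U(-\zeta)\gg\frac{\sqrt{nh}}{sL^{5/2}}\gg\frac hs\ge C_0\log n.
\end{equation}
Also $\log T\ge h/s-\log3$ and $\tau\le h/(2s)$, so $T\ge400d^2e^\tau$.

Choose real numbers $\lambda_1,\dots,\lambda_s$ with sum zero and $\frac12\le|\lambda_i|\le1$. (Use pairs $1,-1$, together with one triple $\frac12,\frac12,-1$ if $s$ is odd.) Since $2^{d-1}\ge s$, we can also choose $s$ distinct polynomials $E_i$ of the form
\[
x^d+2(b_{d-1}x^{d-1}+\dots+b_1x+1),\qquad b_j\in\{0,1\}.
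\]
Let $g_i$ be the polynomial that Theorem \ref{prescribed} produces from $\lambda_iU$ and $E_i$. The $g_i$ are monic, distinct modulo $4$, and Eisenstein at $2$. Their product $f$ has degree $sd\le n$, and since the $\lambda_i$ sum to zero,
\[
H(f)\le\|f\|\le(3T)^s=\cH.
\]
Finally, evaluating $g_i$ at $\zeta$ or $-\zeta$ according to the sign of $\lambda_i$, we get
\[
H(g_i)\ge\frac{\|g_i\|}{d+1}\ge\frac{\cH^{1/s}e^{A/2}}{12(d+1)}\ge\cH^{1/s}e^{A/4},
\]
where the last step uses $A\gg C_0\log n$. Together with \eqref{A}, this is the lower bound.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{two} and \ref{many}]
Corollary \ref{two} is the case $s=2$ of Corollary \ref{many}. Fix $s$, and let $n$ be large.

For the lower bound, take $\cH=e^h$ with $h=\epsilon ns^{-2}(\log2s)^{-5}$, where $0<\epsilon<1$. Then $L\ll\log(2s)\log(3/\epsilon)$, so
\[
\frac{\sqrt{nh}}{sL^{5/2}}\gg\frac h{\sqrt\epsilon\,(\log(3/\epsilon))^{5/2}}.
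\]
If $\epsilon$ is a small enough absolute constant, Theorem \ref{main} gives $B_s(n,\cH)\ge e^{2h}$. Hence $R_s(n)\ge e^h$.

For the upper bound, let $f$ be a product of $s$ irreducibles with $\deg f\le n$, and apply Theorem \ref{main} with $\cH=\max\{H(f),n^{C_0s}\}$. The logarithm of the ratio of $f$ is at most
\[
C_0s\log n-\frac h2+\frac4s\sqrt{nhL}.
\]
If $h\ge n/s^2$, the last two terms sum to at most $8nL/s^2\le8ns^{-2}\log(3s^2)$. If $h<n/s^2$, the last term is at most $4ns^{-2}\sqrt{\log(3s^2)}$, because $hL$ increases with $h$ on $(0,n]$. The first term is negligible for large $n$.
\end{proof}

\section{Polynomials of height one: an explicit construction}\label{onesec}

Now one of the two factors will be a cyclotomic polynomial, and we'll choose the signs of the coefficients of $f$ so that the other is irreducible. Let $k\ge2$, let $N$ be the product of the first $k$ primes congruent to $3$ modulo $8$, and put $\Phi=\Phi_N$. Note that $\Phi(1)=1$. We use the theorem of R\'edei and de Bruijn \cite[Theorem 1]{dB} that the ideal $\Phi\,\ZZ[x]$ is generated by the polynomials
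\[
\Psi_p=\frac{x^N-1}{x^{N/p}-1},\qquad p\mid N.
\]

\begin{lemma}\label{signs}
There is an $f\in\ZZ[x]$ with $H(f)=1$ and $\deg f\le(2k+9)N$ such that $f=\Phi g$, where $g$ is irreducible of degree greater than $N$.
\end{lemma}

\begin{proof}
Choose $t$ with $(k+4)N\le t\le2(k+4)N$ such that $t+1$ is a power of $2$. Then $(x+1)^t\equiv1+x+\dots+x^t\pmod2$. Let $f_0$ be the polynomial with coefficients in $\{0,1\}$ that is congruent to $(x+1)^t\Phi$ modulo $2$. Because $\Phi(1)=1$, the coefficient of $x^i$ in $f_0$ is $1$ whenever $\varphi(N)\le i\le t$. So if $\nu_j$ is the number of terms of $f_0$ with exponent congruent to $j$ modulo $N$, then $\nu_j\ge k+3$.

Write $(x+1)^t\Phi=\sum_{p\mid N}A_p\Psi_p$ with $A_p\in\ZZ[x]$. Reduce each $A_p$ modulo the ideal $(2,x^{N/p}-1)$ to a polynomial of degree less than $N/p$ with coefficients in $\{0,1\}$. This turns the sum into a multiple $W=\sum_{j<N}w_jx^j$ of $\Phi$ with
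\[
W\equiv f_0\pmod{(2,\,x^N-1)},\qquad0\le w_j\le k.
\]
In particular $W(1)$ is even. Since $\Psi_3(1)=3$, after adding $2\Psi_3$ to $W$ if necessary we may assume that $W(1)\equiv2\pmod4$ and $0\le w_j\le k+2$.

We now have $w_j\le\nu_j$ and $w_j\equiv\nu_j\pmod2$. For each $j$, change the signs of $(\nu_j-w_j)/2$ of the terms of $f_0$ with exponent congruent to $j$. The result is a polynomial $f$ of height one and degree $t+\varphi(N)$, with $f\equiv f_0\pmod2$ and $f\equiv W\pmod{x^N-1}$. Thus $f=\Phi g$, where $g\in\ZZ[x]$ has degree $t$ and leading coefficient $\pm1$. Moreover,
\[
g\equiv(x+1)^t\pmod2,\qquad g(1)=W(1)\equiv2\pmod4.
\]
So $g(x+1)$ is Eisenstein at $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heightone}]
Given a large $n$, take the largest $k$ with $(2k+9)N\le n$. The prime number theorem for progressions gives $\log N\sim k\log k$, so $k\sim\log n/\log\log n$. Let $f=\Phi g$ be as in Lemma \ref{signs}.

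A divisor $j$ of $N$ is congruent to $1$ or $3$ modulo $8$ according as $\mu(j)=1$ or $-1$. We have $\Phi(z)=\prod_{j\mid N}(z^j-1)^{\mu(N/j)}$ and $|\zeta^3-1|/|\zeta-1|=1+\sqrt2$. Therefore
\[
\{|\Phi(\zeta)|,\,|\Phi(\zeta^3)|\}=\{\gamma,\,\gamma^{-1}\},\qquad\text{where }\gamma=(1+\sqrt2)^{2^{k-1}}.
\]
In particular $\|\Phi\|\ge\gamma$.

Both factors of $f$ are irreducible of degree greater than $4$, so $f(\zeta)$ is a nonzero algebraic integer. Its norm $|f(\zeta)f(\zeta^3)|^2$ is at least $1$. Since $\|f\|\le n+1$, both $|f(\zeta)|$ and $|f(\zeta^3)|$ are at least $1/(n+1)$. Evaluating $g=f/\Phi$ at the point where $|\Phi|=\gamma^{-1}$ gives $\|g\|\ge\gamma/(n+1)$. By \eqref{norms},
\[
\min\{H(\Phi),H(g)\}\ge\frac{\gamma}{(n+1)^2}.
\]
Since $2^k=n^{(\log2+o(1))/\log\log n}$, the theorem follows.
\end{proof}

\section*{Appendix: elementary estimates}

\begin{applemma}\label{disc}
For $|w|\le1$ and $0<\rho<1$ we have $|1-w|\le\rho^{-1/2}|1-\rho w|$. For all $\alpha,\beta\in\CC$ we have
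\[
|\alpha-\beta|\le\max\{1,|\alpha|\}\max\{1,|\beta|\}\,\bigl|1-\tilde\alpha\overline{\tilde\beta}\bigr|.
\]
\end{applemma}

\begin{proof}
The first claim follows from
\[
|1-\rho w|^2-\rho|1-w|^2=(1-\rho)(1-\rho|w|^2).
\]
The second is an equality if exactly one of $\alpha,\beta$ lies outside the closed unit disc. If both lie in the disc, it follows from
\[
|1-\alpha\bar\beta|^2-|\alpha-\beta|^2=(1-|\alpha|^2)(1-|\beta|^2).
\]
If both lie outside, apply the previous case to $\tilde\alpha$ and $\tilde\beta$, using $|\alpha-\beta|=|\alpha\beta|\,|\tilde\alpha-\tilde\beta|$.
\end{proof}

\begin{applemma}\label{exp}
If $|w|\le S$ and $J=\lceil8S\rceil$, then
\[
\Bigl|e^{-w}\sum_{j=0}^J\frac{w^j}{j!}-1\Bigr|\le\frac12.
\]
\end{applemma}

\begin{proof}
The left side is at most $e^{2S}S^{J+1}/(J+1)!$. Since $(J+1)!\ge((J+1)/e)^{J+1}$ and $S/(J+1)<e^{-2}$, this is at most $e^{2S-J-1}\le e^{-1}$.
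\end{proof}

\end{document}
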